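\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Discrepancy for regions bounded by parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distribute $N$ points in the two-dimensional torus and compare the number of points in a region with $N$ times its area. For discs and similar curved regions the classical lower and upper bounds for this discrepancy are $N^{1/4}$ and $N^{1/4}\sqrt{\log N}$. We show that no power of $\log N$ is needed for regions bounded by boundedly many parabolic arcs whose axes have rational directions of bounded height and whose curvature is bounded below. A single set of $N$ points has discrepancy $O(N^{1/4}\sqrt{\log\log N})$ on all such regions, while every set has discrepancy at least $cN^{1/4}$ on one of them. The corresponding question for discs is not settled here.
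\end{abstract}

\maketitle

\section{Introduction.}
This note is about the logarithm that separates the classical upper and lower bounds for the \emph{discrepancy} of curved regions. We first fix some notation. Let $X$ be a set of $N$ points in the torus $\T^2=\R^2/\Z^2$, which we also view as a periodic subset of the plane. For a region $\Omega\subset\R^2$ of diameter less than $1$ we put
$$D(X,\Omega)=\#(X\cap\Omega)-N|\Omega|.$$
Beck \cite{B2} and Montgomery \cite{Mo} proved that for every $X$ there is a disc with $|D(X,\Omega)|\geq cN^{1/4}$. In the opposite direction, Beck \cite{B1} showed that choosing one random point in each cell of a square grid gives discrepancy $O(N^{1/4}\sqrt{\log N})$. His argument applies to any family of regions whose boundaries have bounded length and depend on boundedly many parameters in a Lipschitz way; see \cite{BC,Ma2}. It is an old problem to decide for which families the logarithm is really there. Matou\v sek \cite{Ma1} removed it for half-planes. Half-planes depend on two parameters, and at the relevant resolution there are only about $N$ of them. Discs and parabolas depend on three parameters, and his argument does not apply to them.

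We determine the power of the logarithm for parabolas: it is zero. Fix an integer $A\geq2$ and write $a^\perp=(-a_2,a_1)$ for $a=(a_1,a_2)$. An \emph{admissible arc} is a curve
\begin{equation}\label{e.arc}
\gamma(t)=z+r\,(t\,a^\perp+t^2a),\qquad t\in I,
\end{equation}
where $z\in\R^2$, $0<r\leq A$, $a\in\Z^2$, $0<|a|\leq A$, and $I\subset[-A,A]$ is a closed interval. Thus $\gamma$ is a piece of a parabola with vertex $z$ and axis direction $a$. Let $\mathcal P_A$ be the family of closed regions of diameter less than $1$ that are bounded by a Jordan curve made of at most $A$ admissible arcs, placed end to end. The regions need not be convex, and different arcs may have different vertices, sizes and axes.

\begin{theorem}\label{t.upper}
For every $N\geq3$ there exists a set $X\subset\T^2$ of $N$ points such that
$$\sup_{\Omega\in\mathcal P_A}|D(X,\Omega)|\leq C N^{\frac14}\sqrt{\log\log N},$$
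where $C$ depends only on $A$.
\end{theorem}

The bound cannot be improved by more than the iterated logarithm.

\begin{theorem}\label{t.lower}
For every set $X\subset\T^2$ of $N$ points there exists $\Omega\in\mathcal P_2$ such that
$$|D(X,\Omega)|\geq cN^{\frac14},$$
where $c>0$ is a numerical constant.
\end{theorem}

For example, the inequalities $|x_2|\leq\frac12(3-x_1^2)$ and $|x_1|\leq\frac12(3-x_2^2)$, together with $|x_1|,|x_2|\leq\frac32$, define a convex body with $C^1$ boundary, and this boundary lies between the circles of radii $\sqrt2$ and $3/2$ about the origin. All its translates and dilates of diameter less than $1$ belong to $\mathcal P_4$, so Theorem \ref{t.upper} applies to them.

Theorem \ref{t.upper} follows from its special case in which $N$ is a square. In that case the points can be taken close to a lattice.

\begin{theorem}\label{t.square}
For every sufficiently large integer $n$ there exists a set $X\subset\T^2$ of $n^2$ points, obtained by moving each point of $(n^{-1}\Z^2)/\Z^2$ a distance at most $2/n$, such that
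$$\sup_{\Omega\in\mathcal P_A}|D(X,\Omega)|\leq C\sqrt{n\log\log n},$$
where $C$ depends only on $A$.
\end{theorem}

\begin{remark}
Our results fall short of a complete answer in two ways. A factor $\sqrt{\log\log N}$ remains between Theorems \ref{t.upper} and \ref{t.lower}, and we prove nothing new about discs. Remark \ref{r.disc} points out the step that fails for them.
\end{remark}

The proof rests on an arithmetic property of the parabola. The discrepancy of a lattice is a sum of oscillating terms, one for each frequency $k\in\Z^2$. For a parabola the phases of these terms are real multiples of rational numbers with small denominators. Hence the terms with $|k|\leq y$ can form only $e^{O(y)}$ essentially different patterns, although there are about $y^2$ of them. One of the patterns has all the phases aligned, and we destroy it with two random shears. The frequencies larger than about $\log n$ are removed by a small independent displacement of every point.

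We mention some related work. The rationality of the phases underlies the lattice point estimates for parabolas and paraboloids of Popov \cite{P} and of Chamizo and Pastor \cite{CP}. Alignment of phases as a source of large lattice discrepancy goes back to Hardy's work on the circle problem \cite{H}. Small random displacements of a lattice are a variant of Beck's construction, and their mean square discrepancy was studied by Chen and Travaglini \cite{CT} and by Bramati, Brandolini and Travaglini \cite{BBT}. The combinatorial method of Matou\v sek, Welzl and Wernisch \cite{MWW} also carries the factor $\sqrt{\log N}$, and we know of no earlier bound for $\mathcal P_A$ that is smaller than $N^{1/4}\sqrt{\log N}$. Theorem \ref{t.lower} is proved by the standard method of Cassels and Montgomery \cite[Chapters 5 and 6]{Mo}; Brandolini and Travaglini \cite{BT} apply that method to general convex bodies.

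The paper is arranged as follows. In Section \ref{s.mean} we define the point set and reduce its mean discrepancy to an exponential sum. In Section \ref{s.sums} we choose the shears so that this sum is small for all arcs at once. Section \ref{s.single} controls the fluctuations around the mean and completes the proofs of Theorems \ref{t.square} and \ref{t.upper}. The lower bound is proved in Section \ref{s.lower}.

\section{Notations}
The letters $c$ and $C$ stand for positive constants that may depend on $A$ and may differ from one occurrence to the next. We write $U\lesssim V$ or $U=O(V)$ when $|U|\leq CV$, and $U\simeq V$ when $U\lesssim V\lesssim U$. We set $e(t)=e^{2\pi it}$, $\hat f(\xi)=\int f(x)e(-\xi\cdot x)\,dx$ and $k\wedge y=k_1y_2-k_2y_1$. The indicator function of a set $E$ is $\chi_E$. In Sections \ref{s.mean}--\ref{s.single} the integer $n$ is large in terms of $A$, and
$$K=\lceil\log n\rceil,\qquad B=K^{10}.$$
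In particular every fixed power of $K$ is $O(n^{1/4})$.

We use the bounded differences inequality \cite{Mc}. Let $F$ be a complex function of independent random variables, and suppose that changing the $\nu$-th variable changes $F$ by at most $d_\nu$. Then
\begin{equation}\label{e.mcd}
\mathbb P\big(|F-\E F|>s\big)\leq4\exp\Big(-s^2\Big/\sum_\nu d_\nu^2\Big),\qquad s>0.
\end{equation}

\section{A sheared lattice and its mean discrepancy}\label{s.mean}
Fix a smooth function $\eta\geq0$, supported in $[-1,1]$, with $\sum_{\nu\in\Z}\eta(s-\nu)=1$. Given numbers $\omega_\nu,\omega'_\nu\in[0,1]$ that are $B$-periodic in $\nu\in\Z$, define
$$u(s)=\sum_{\nu\in\Z}\omega_\nu\,\eta(Bs-\nu),\qquad v(s)=\sum_{\nu\in\Z}\omega'_\nu\,\eta(Bs-\nu).$$
These functions are $1$-periodic and take values in $[0,1]$. Their first and second derivatives are $O(B)$ and $O(B^2)$. Put
$$\Phi(x)=nx+W(x),\qquad W(x)=\Big(u(x_2),\ v\big(x_1+u(x_2)/n\big)\Big).$$
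The map $\Phi$ is a horizontal shear, followed by a vertical shear and a dilation by $n$. It is therefore a diffeomorphism of $\R^2$ with Jacobian $n^2$, and $\Phi(x+m)=\Phi(x)+nm$ for $m\in\Z^2$. The first and second derivatives of $W$ are again $O(B)$ and $O(B^2)$.

Let $\phi$ be a fixed smooth, even probability density supported in the unit disc. Let $Z_p$, $p\in\Z^2$, be random vectors with density $K^2\phi(K\,\cdot)$ that depend only on $p$ modulo $n\Z^2$ and are independent for different residue classes. Our point set is
\begin{equation}\label{e.X}
X=\{\Phi^{-1}(p+Z_p):\ p\in\Z^2\}.
\end{equation}
It is $\Z^2$-periodic and has $n^2$ points in the torus. Since $|W|\leq\sqrt2$, the point with index $p$ is within $2/n$ of $p/n$. We write $\E_Z$ for the expectation over the $Z_p$, with $\omega$ and $\omega'$ held fixed.

We need the method of stationary phase only for quadratic phases, where it is elementary.

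\begin{lemma}\label{l.fresnel}
Let $I\subset[-A,A]$ be an interval, $b\in C^2([-2A,2A])$, and $f(t)=\alpha t^2+\beta t$ with $(\alpha,\beta)\neq(0,0)$.
\begin{itemize}
\item[(i)] If $|\beta|>4A|\alpha|$, then $\int_Ie(f)\,b\lesssim\|b\|_{C^1}/(|\alpha|+|\beta|)$.
\item[(ii)] Otherwise $t_0=-\beta/(2\alpha)$ lies in $[-2A,2A]$ and
$$\int_Ie(f)\,b=F\,|\alpha|^{-\frac12}e(f(t_0))\,b(t_0)+O\big(\|b\|_{C^2}/|\alpha|\big),$$
where $F=O(1)$. If $t_0$ is at distance at least $\delta$ from both endpoints of $I$, then
$$F=2^{-\frac12}e\big(\tfrac18\sgn\alpha\big)\chi_I(t_0)+O\big(\delta^{-1}|\alpha|^{-\frac12}\big).$$
\end{itemize}
In both cases
\begin{equation}\label{e.crude}
\int_Ie(f)\,b\lesssim(|\alpha|+|\beta|)^{-\frac12}\|b\|_{C^2}.
\end{equation}
\end{lemma}

\begin{proof}
In case (i) we have $|f'|\geq|\beta|/2$ and $|f''|\leq|\beta|$ on $I$, and we integrate by parts once. In case (ii) write $b(t)=b(t_0)+(t-t_0)g(t)$, where $\|g\|_{C^1}\lesssim\|b\|_{C^2}$. Since $(t-t_0)e(f)=(4\pi i\alpha)^{-1}(e(f))'$, integration by parts bounds the contribution of $g$ by the stated error. What remains is the main term, with
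$$F=|\alpha|^{\frac12}\int_Ie\big(\alpha(t-t_0)^2\big)\,dt.$$
The assertions about $F$ follow from $\int_\R e(\pm s^2)\,ds=2^{-1/2}e(\pm\frac18)$ and $\int_S^\infty e(\pm s^2)\,ds\lesssim\min(1,1/S)$ for $S>0$. Finally, \eqref{e.crude} is trivial if $|\alpha|+|\beta|\leq1$, and follows from (i) and (ii) otherwise.
\end{proof}

Fix an axis $a$. For $k\in\Z^2$ with $k\cdot a\neq0$, the function $k\cdot\gamma(t)$ is stationary at
$$t_k=-\frac{k\cdot a^\perp}{2\,k\cdot a}.$$
The identity $|k|^2|a|^2=(k\cdot a)^2+(k\cdot a^\perp)^2$ shows that $|k|\simeq|k\cdot a|$ whenever $|t_k|\leq2A$. If $k$ and $k'$ are not parallel and have length at most $K^2$, then
\begin{equation}\label{e.sep}
|t_k-t_{k'}|=\frac{|a|^2\,|k\wedge k'|}{2\,|k\cdot a|\,|k'\cdot a|}\geq\frac1{2K^4}.
\end{equation}
Let $\mathcal K$ be the set of $k\in\Z^2$ with $|k|\leq K^2$, $k\cdot a\neq0$ and $|t_k|\leq A$. For $k\in\mathcal K$ put
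\begin{equation}\label{e.ck}
c_k=\frac{\hat\phi(k/K)\;e\big(\frac18\sgn(k\cdot a)\big)\;k\wedge(a^\perp+2t_ka)}{2\pi i\,|k|^2\sqrt{2|k\cdot a|}},\qquad\text{so that}\quad c_k\lesssim|k|^{-\frac32}.
\end{equation}
These coefficients do not depend on $z$, $r$ or $I$. To an admissible arc $\gamma=(\gamma_1,\gamma_2)$ we attach the sum
$$S(\gamma)=\sum_{\substack{k\in\mathcal K\\ t_k\in I}}c_k\;e\Big(nk\cdot z-\frac{nr}4\,\frac{(k\cdot a^\perp)^2}{k\cdot a}\Big)\;e\Big(k_1u\big(\gamma_2(t_k)\big)+k_2v\big(\gamma_1(t_k)\big)\Big).$$

\begin{proposition}\label{p.mean}
For every choice of $\omega,\omega'$ and every $\Omega\in\mathcal P_A$,
$$\E_ZD(X,\Omega)\lesssim\sqrt n\,\Big(1+\sum_\gamma\sqrt r\,|S(\gamma)|\Big),$$
where the sum runs over the arcs of $\partial\Omega$ and $r$ is the parameter of $\gamma$ in \eqref{e.arc}.
\end{proposition}

\begin{proof}
The Poisson summation formula gives
$$\E_Z\#(X\cap\Omega)=\int_{\Phi(\Omega)}\sum_{p\in\Z^2}K^2\phi\big(K(y-p)\big)\,dy=n^2|\Omega|+\sum_{k\neq0}\hat\phi(k/K)\int_{\Phi(\Omega)}e(k\cdot y)\,dy.$$
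By Green's theorem we obtain
$$\E_ZD(X,\Omega)=\sum_\gamma\pm\sum_{k\neq0}\frac{\hat\phi(k/K)}{2\pi i|k|^2}\,J_k(\gamma),\qquad J_k(\gamma)=\int_Ie\big(k\cdot y(t)\big)\,k\wedge y'(t)\,dt,$$
where $y=\Phi\circ\gamma$ and the sign records the orientation of the arc. Fix $\gamma$. As $y'=n\gamma'+O(B)$, we have
$$J_k(\gamma)=nr\int_Ie\big(nk\cdot\gamma(t)\big)\,b_k(t)\,dt+O(|k|B),\qquad b_k(t)=e\big(k\cdot W(\gamma(t))\big)\;k\wedge(a^\perp+2ta).$$
Here $b_k\lesssim|k|$ and $\|b_k\|_{C^2}\lesssim|k|^3B^2$. We apply Lemma \ref{l.fresnel} with $\alpha=nr\,k\cdot a$ and $\beta=nr\,k\cdot a^\perp$, noting that $|\alpha|+|\beta|\geq nr|k|$.

By \eqref{e.crude} we have $|k|^{-2}J_k\lesssim\sqrt n\,|k|B^2$. Since $\hat\phi(\xi)\lesssim|\xi|^{-26}$, the frequencies $|k|>K^2$ contribute $O(\sqrt n)$.

Now let $0<|k|\leq K^2$. In case (i) of the lemma we get $J_k\lesssim K^C$. In case (ii) we have $t_0=t_k$ and $|\alpha|\simeq nr|k|$, so that
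$$J_k=F\,\frac{\sqrt{nr}}{\sqrt{|k\cdot a|}}\;e\big(nk\cdot\gamma(t_k)\big)\,b_k(t_k)+O(K^C).$$
Take $\delta=1/(4K^4)$. If $t_k$ is at distance at least $\delta$ from the endpoints of $I$, replacing $F$ by $2^{-1/2}e(\frac18\sgn\alpha)\chi_I(t_k)$ changes $J_k$ by $O(K^C)$. By \eqref{e.sep} the remaining $k$ lie on at most two lines through the origin. For each of them the same replacement changes $|k|^{-2}J_k$ by $O(\sqrt n\,|k|^{-3/2})$, and these errors add up to $O(\sqrt n)$. Hence
$$\sum_{k\neq0}\frac{\hat\phi(k/K)}{2\pi i|k|^2}\,J_k(\gamma)=\sqrt{nr}\sum_{\substack{k\in\mathcal K\\ t_k\in I}}c_k\;e\big(nk\cdot\gamma(t_k)+k\cdot W(\gamma(t_k))\big)+O(\sqrt n).$$
To finish, observe that
$$k\cdot\gamma(t_k)=k\cdot z-\frac r4\,\frac{(k\cdot a^\perp)^2}{k\cdot a},\qquad W(x)=\big(u(x_2),v(x_1)\big)+O(B/n).$$
So the last sum equals $S(\gamma)+O(K^C/n)$.
\end{proof}

\section{Exponential sums over rational slopes}\label{s.sums}
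The triangle inequality gives only
\begin{equation}\label{e.trivial}
S(\gamma)\lesssim\sum_{0<|k|\leq K^2}|k|^{-\frac32}\lesssim K.
\end{equation}
The main step in the proof of Theorem \ref{t.square} is the following estimate.

\begin{proposition}\label{p.sums}
There is a choice of $\omega,\omega'$ such that every admissible arc satisfies
$$\sqrt r\,|S(\gamma)|\lesssim\sqrt{\log K}.$$
\end{proposition}

By \eqref{e.trivial} we only need to consider $K^{-2}\leq r\leq A$. We sort the frequencies by the denominators of their phases. Write $k\in\mathcal K$ as $k=\ell k^*$, with $\ell$ a positive integer and $k^*$ primitive, and put $q(k)=|k^*\cdot a|$. Then $1\leq q(k)\leq AK^2$, the number $q(k)$ is determined by $t_k$, and
\begin{equation}\label{e.denominator}
\frac{(k\cdot a^\perp)^2}{k\cdot a}=\ell\,\frac{(k^*\cdot a^\perp)^2}{k^*\cdot a}\in\frac1{q(k)}\,\Z.
\end{equation}
Let $Q_0=\{1\}$. For $j\geq1$ let $Q_j$ be the set of integers $q\geq 2$ whose largest prime power divisor lies in $(2^{j-1},2^j]$. Set $\mathcal K_j=\{k\in\mathcal K:q(k)\in Q_j\}$. This partitions $\mathcal K$, and $\mathcal K_j$ is empty unless $j\leq J$, where $J=\lceil\log_2(AK^2)\rceil\lesssim\log K$.

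Every element of $Q_j$ divides $L_j=\operatorname{lcm}(1,2,\dots,2^j)$. Chebyshev's estimates give $\log L_j\lesssim2^j$, and show that there are $O(2^j/(j+1))$ prime powers up to $2^j$. For $j\geq1$, every $q\in Q_j$ is a multiple of a prime power in $(2^{j-1},2^j]$. Therefore, for all $j\geq0$,
\begin{equation}\label{e.chebyshev}
\log L_j\lesssim2^j,\qquad\sum_{q\in Q_j}q^{-2}\lesssim\sigma_j^2,\qquad\text{where}\quad\sigma_j^2=\frac{2^{-j}}{j+1}.
\end{equation}

Next we treat the rapidly varying quantities $nz$ and $nr$ as independent of $z$ and $r$. Let
$$\lambda=(z,r,\zeta,\tau)\in\Lambda=[0,1]^2\times[K^{-2},A]\times[0,1]^2\times[0,1].$$
For $m\in\Z$ and an interval $I\subset[-A,A]$ define
$$S_j(\lambda,m,I)=\sum_{\substack{k\in\mathcal K_j\\ t_k\in I}}c_k\;e\Big(k\cdot\zeta-(m+\tau)\frac{(k\cdot a^\perp)^2}{k\cdot a}\Big)\;e\Big(k_1u\big(\gamma_2(t_k)\big)+k_2v\big(\gamma_1(t_k)\big)\Big),$$
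where $\gamma$ is given by \eqref{e.arc}. The sum $S(\gamma)$ is $\Z^2$-periodic in $z$. Choosing $\zeta\equiv nz\pmod{\Z^2}$ and $m+\tau=nr/4$, we therefore have
\begin{equation}\label{e.split}
S(\gamma)=\sum_{j=0}^JS_j(\lambda,m,I)
\end{equation}
for some $\lambda\in\Lambda$ and $m\in\Z$. By \eqref{e.denominator}, $S_j$ depends on $m$ only through its residue modulo $L_j$.

We now let $\omega_\nu$ and $\omega'_\nu$, $\nu\in\Z/B\Z$, be independent and uniformly distributed in $[0,1]$.

\begin{lemma}\label{l.concentration}
Fix $a$, $j$, $\lambda$, $m$ and $I$, and write $S_j=S_j(\lambda,m,I)$. Then
$$\E S_j\lesssim\sum_{k\in\mathcal K_j}|k|^{-\frac52},\qquad\mathbb P\big(|S_j-\E S_j|>s\big)\leq4\exp\big(-cs^2/\sigma_j^2\big)\quad(s>0).$$
\end{lemma}

\begin{proof}
Each value $u(s)$ is a convex combination of at most two of the $\omega_\nu$, so one of them has weight at least $\frac12$. Integrating in that variable gives $\E\,e(k_1u(s))\lesssim1/(1+|k_1|)$. The same holds for $v$, which is independent of $u$. So the last factor in the $k$-th term of $S_j$ has mean $O(1/|k|)$, and the first assertion follows from \eqref{e.ck}.

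For the second, let $T$ be the set of values $t_k$ with $k\in\mathcal K_j$. For $t\in T$ put
$$w(t)=\sum_{k\in\mathcal K_j,\ t_k=t}|c_k|.$$
The vectors $k$ in this sum are multiples of one primitive vector, whose length is comparable to their common value $q=q(k)$. Hence $w(t)\lesssim q^{-3/2}$. Also $2qt$ is an integer of size at most $2Aq$, so each $q$ arises from $O(q)$ elements of $T$. By \eqref{e.chebyshev},
\begin{equation}\label{e.variance}
\sum_{t\in T}w(t)^2\lesssim\sum_{q\in Q_j}q\cdot q^{-3}\lesssim\sigma_j^2.
\end{equation}

The variable $\omega'_\nu$ enters the terms with $t_k=t$ only if
$$\gamma_1(t)\in\Big[\frac{\nu-1}B,\frac{\nu+1}B\Big]+\Z.$$
Now $\gamma_1(t)=z_1+r(a_1t^2-a_2t)$ is bounded on $[-A,A]$, so only $O(1)$ of these intervals are relevant. The integers $a_1,a_2$ are not both zero and $r\geq K^{-2}$. The preimage of each interval is therefore a union of at most two intervals of length $O((K^2/B)^{1/2})=O(K^{-4})$. By \eqref{e.sep}, $\omega'_\nu$ affects only $O(1)$ elements of $T$. The same argument, with $\gamma_2(t)=z_2+r(a_2t^2+a_1t)$, applies to $\omega_\nu$.

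Changing one variable changes $S_j$ by at most twice the sum of $w(t)$ over the $O(1)$ elements $t$ that it affects. Conversely, each $t$ is affected by $O(1)$ variables. The sum of the squares of these changes is thus $O(\sigma_j^2)$ by \eqref{e.variance}, and \eqref{e.mcd} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.sums}]
For every choice of $\omega,\omega'$, the partial derivatives of $S_j$ with respect to the six coordinates of $\lambda$ are
$$\lesssim\sum_{k\in\mathcal K}|c_k|\,|k|\,B\lesssim K^{13}.$$
Choose a $K^{-14}$-dense set $\Lambda'\subset\Lambda$ with $O(K^{84})$ elements. Replacing $\lambda$ by the nearest point of $\Lambda'$ changes $S_j$ by $O(1/K)$.

The sum $S_j$ depends on $I$ only through the set of values $t_k$ that $I$ contains, and there are $O(K^8)$ such sets. There are $O(1)$ axes $a$ and $L_j$ residues $m$. By \eqref{e.chebyshev}, for each $j$ the number of different sums $S_j(\lambda,m,I)$ with $\lambda\in\Lambda'$ is at most $\exp(C(2^j+\log K))$. We apply Lemma \ref{l.concentration} to all of them with
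$$s=C_1\,\sigma_j\sqrt{2^j+\log K}.$$
If $C_1$ is large enough, the total probability of failure is at most $\sum_{j\geq0}\exp(-2^j-\log K)<1$. So there is a choice of $\omega,\omega'$ for which
$$S_j(\lambda,m,I)\lesssim\sigma_j\sqrt{2^j+\log K}+\frac1K+\sum_{k\in\mathcal K_j}|k|^{-\frac52}$$
for all $a$, $j$, $m$, $I$ and all $\lambda\in\Lambda$. Summing over $j$ in \eqref{e.split} we get
$$S(\gamma)\lesssim\sum_{j=0}^J\frac1{\sqrt{j+1}}+\sqrt{\log K}\,\sum_{j\geq0}2^{-j/2}+\frac{J+1}K+\sum_{k\neq0}|k|^{-\frac52}\lesssim\sqrt{\log K}.$$
Since $r\leq A$, the proposition follows.
\end{proof}

\section{From the mean to a single point set}\label{s.single}
From now on $\omega$ and $\omega'$ are fixed as in Proposition \ref{p.sums}. Together with Proposition \ref{p.mean} this gives
\begin{equation}\label{e.meanbound}
\E_ZD(X,\Omega)\lesssim\sqrt{n\log K},\qquad\Omega\in\mathcal P_A.
\end{equation}
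The displacements $Z_p$ matter only for points very close to the boundary, and there are few such points.

\begin{lemma}\label{l.near}
For every admissible arc $\gamma$, the number of $p\in\Z^2$ within distance $1/K$ of the curve $\Phi(\gamma(I))$ is $O(n/K)$.
\end{lemma}

\begin{proof}
The curve $y=\Phi\circ\gamma$ satisfies $|y'|\leq C_2nr$. Put $h=1/(C_2nrK)$. If $|I|\leq h$, the curve has length at most $1/K$ and there are $O(1)$ such points. Otherwise, for each such $p$ we have $|y(t)-p|\leq2/K$ on a subinterval of $I$ of length $h/2$.

Fix a Schwartz function $\Psi\geq0$ that is at least $1$ on the disc of radius $2$ and whose Fourier transform has compact support. By Poisson summation the number to be estimated is at most
$$\frac2h\int_I\sum_{p\in\Z^2}\Psi\big(K(y(t)-p)\big)\,dt=\frac{2C_2nr}K\sum_{k\in\Z^2}\hat\Psi(k/K)\int_Ie\big(k\cdot y(t)\big)\,dt.$$
The term $k=0$ is $O(n/K)$. There are $O(K^2)$ other terms, all with $|k|\lesssim K$. For these we use \eqref{e.crude} with $b(t)=e(k\cdot W(\gamma(t)))$, which bounds the integral by $O((nr)^{-1/2}K^2B^2)$. Their total is $O(\sqrt n\,K^C)=O(n/K)$.
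\end{proof}

\begin{proof}[Proof of Theorem \ref{t.square}]
Let $\Omega\in\mathcal P_A$. Because $\Omega$ has diameter less than $1$, each residue class $p$ modulo $n\Z^2$ contributes $0$ or $1$ to $\#(X\cap\Omega)$. This contribution does not depend on $Z_p$ unless some member of the class is within $1/K$ of $\Phi(\partial\Omega)$. By Lemma \ref{l.near} and \eqref{e.mcd}, for every $M>0$,
\begin{equation}\label{e.fluctuation}
\mathbb P\big(|D(X,\Omega)-\E_ZD(X,\Omega)|>M\sqrt n\big)\leq4e^{-cM^2K}\leq4n^{-cM^2}.
\end{equation}

It remains to pass to a finite family. By periodicity we may assume that $\Omega\subset[0,2]^2$. Traverse $\partial\Omega$ in the positive direction. Record the number of arcs and their axes, for which there are $O(1)$ possibilities. For each arc also record $z$, $r$, and the initial and final values of $t$. These real parameters range over a bounded set of bounded dimension. Cut this set into cubes of side $n^{-3}$ and, for each choice of the discrete data, select one region from every cube that contains one. We obtain a family $\mathcal F\subset\mathcal P_A$ with at most $n^C$ members.

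Suppose that $\Omega^*\in\mathcal F$ is the region selected for $\Omega$. The two boundaries have parametrizations that differ by $O(n^{-3})$. They therefore have the same winding number about every point outside the closed $Cn^{-3}$-neighborhood $U^*$ of $\partial\Omega^*$. Hence $\Omega\,\triangle\,\Omega^*\subset U^*$ and
\begin{equation}\label{e.bracket}
|D(X,\Omega)|\leq|D(X,\Omega^*)|+\#(X\cap U^*)+n^2|U^*|.
\end{equation}

We have $|U^*|\lesssim n^{-3}$. The density of each $Z_p$ is $O(K^2)$ and the discs containing the points $p+Z_p$ are disjoint, so
$$\E_Z\#(X\cap U^*)\lesssim K^2n^2|U^*|\lesssim1.$$
The count $\#(X\cap U^*)$ is a sum of independent variables with values in $[0,4]$, one for each residue class. By Chernoff's inequality it exceeds $\sqrt n$ with probability at most $e^{-c\sqrt n}$.

Take $M$ to be a large constant in \eqref{e.fluctuation}. Then with positive probability every $\Omega^*\in\mathcal F$ satisfies both
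$$|D(X,\Omega^*)-\E_ZD(X,\Omega^*)|\leq M\sqrt n\qquad\text{and}\qquad\#(X\cap U^*)\leq\sqrt n.$$
For such a choice of the $Z_p$, the estimates \eqref{e.meanbound} and \eqref{e.bracket} give $D(X,\Omega)\lesssim\sqrt{n\log K}$ for all $\Omega\in\mathcal P_A$. Since $\log K\simeq\log\log n$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.upper}]
By Lagrange's theorem, $N=n_1^2+n_2^2+n_3^2+n_4^2$ with integers $0\leq n_i\leq\sqrt N$. If $n_i$ is large, let $X_i$ be the set given by Theorem \ref{t.square}. If $n_i$ is bounded, let $X_i$ be any set of $n_i^2$ points; its discrepancy is $O(1)$. The family $\mathcal P_A$ is translation invariant, so we may translate the $X_i$ to make them disjoint. Their union has $N$ points, and its discrepancy on any region is the sum of the four discrepancies.
\end{proof}

\section{A lower bound for parabolic lenses}\label{s.lower}
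Two shapes are enough for Theorem \ref{t.lower}. Let
$$L=\{x\in\R^2:\ |x_1|\leq1,\ |x_2|\leq1-x_1^2\},$$
and let $L'$ be the image of $L$ under the interchange of the two coordinates. For $\frac18\leq\rho\leq\frac14$, all translates of $\rho L$ and $\rho L'$ belong to $\mathcal P_2$.

\begin{lemma}\label{l.lens}
For every $k\in\Z^2\setminus\{0\}$ we have
$$\int_{1/8}^{1/4}\Big(|\hat\chi_{\rho L}(k)|^2+|\hat\chi_{\rho L'}(k)|^2\Big)\,d\rho\gtrsim|k|^{-3}.$$
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $L$ and frequencies with $|k_1|\leq k_2$. For $\xi_2>0$ and $|\xi_1|\leq\xi_2$,
$$\hat\chi_L(\xi)=\frac1{\pi\xi_2}\int_{-1}^1e(-\xi_1t)\,\sin\big(2\pi\xi_2(1-t^2)\big)\,dt.$$
Write the sine as a difference of two exponentials. Both stationary points lie in $[-\frac12,\frac12]$, so Lemma \ref{l.fresnel}(ii) gives
$$\hat\chi_L(\xi)=\frac{\sin\big(2\pi H(\xi)-\frac\pi4\big)}{\pi\sqrt2\,\xi_2^{3/2}}+O(\xi_2^{-2}),\qquad H(\xi)=\xi_2+\frac{\xi_1^2}{4\xi_2}.$$
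Now $\hat\chi_{\rho L}(k)=\rho^2\hat\chi_L(\rho k)$, $H(\rho k)=\rho H(k)$ and $H(k)\geq k_2$. Integrating the square in $\rho$ proves the lemma when $|k|$ is large. For each of the finitely many remaining $k$, the function $\rho\mapsto\hat\chi_L(\rho k)$ is entire and does not vanish at $0$, so the integral is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lower}]
Put $\hat X(k)=\sum_xe(-k\cdot x)$, where the sum is over the $N$ points of $X$ in the torus. By Parseval's identity and Lemma \ref{l.lens},
$$\int_{1/8}^{1/4}\!\int_{\T^2}\Big(|D(X,x+\rho L)|^2+|D(X,x+\rho L')|^2\Big)\,dx\,d\rho\gtrsim\sum_{k\neq0}\frac{|\hat X(k)|^2}{|k|^3}.$$
Let $R=\lceil\sqrt{2N}\,\rceil$. The two-dimensional Fej\'er kernel of order $R$ is nonnegative and takes the value $R^2$ at the origin. Summing it over all differences of points of $X$ gives
$$\sum_{|k_1|,|k_2|<R}\Big(1-\frac{|k_1|}R\Big)\Big(1-\frac{|k_2|}R\Big)|\hat X(k)|^2\geq NR^2\geq2N^2.$$
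The term $k=0$ equals $N^2$. Consequently
$$\sum_{k\neq0}\frac{|\hat X(k)|^2}{|k|^3}\gtrsim\frac{N^2}{R^3}\gtrsim N^{\frac12},$$
and one of the lenses has discrepancy at least $cN^{1/4}$.
\end{proof}

\begin{remark}\label{r.disc}
The arithmetic of the parabola enters only through \eqref{e.denominator}, which lets us replace the integer part of $nr/4$ by its residue modulo $L_j$. For a disc of radius $r$ the corresponding phases are $nr|k|$. The lengths $|k|\leq y$ include $y^{2-o(1)}$ numbers that are linearly independent over the rationals. So there is no analogue of the bound $\log L_j\lesssim2^j$, and the union bound in Proposition \ref{p.sums} loses a power of $K$.
\end{remark}

\begin{remark}
The factor $\sqrt{\log\log N}$ has two sources in the proof of Proposition \ref{p.sums}. One is the size of the net $\Lambda'$. The other is the sum $\sum_{j\leq J}(j+1)^{-1/2}$, which reflects the freedom to choose $m$ independently modulo different primes. We do not know whether the discrepancy of $\mathcal P_A$ can be $O(N^{1/4})$.
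\end{remark}

\end{document}
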